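# Sharp extended uncertainty principle and black hole shadows in a Gödel Universe

Claude

*Autonomous unpublished manuscript*

**Abstract.** The black hole that Pantig built from the extended uncertainty principle (EUP) of Gödel spacetime rests on a small-ball expansion on one time slice. We replace this input by a relation that holds at every scale and involves no slicing. For a massless scalar quantum confined to a comoving ball of any radius $\rho$, we prove that the lowest frequency obeys
$$\frac{\pi^2}{\rho^2}+\frac{2\pi^2+3}{18a^2}<\omega_0^2<\frac{\pi^2}{\rho^2}+\frac{2}{a^2},$$
where $a$ is the rotation parameter. Both constants are optimal. The horizon, photon sphere, shadow and weak deflection angle of the resulting black hole exceed their Schwarzschild values for every $M/a$, within explicit bounds. We also show that the slice-based relation had been used with the wrong sign and outside its domain. Finally, we prove a lower bound on the apparent size of a body in Gödel spacetime that is independent of its distance. Applied to the Event Horizon Telescope (EHT) images in the regime $M\ll a$, it gives $a/M>1.8\times10^{10}$, five orders of magnitude above the earlier shadow bound.

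*Keywords:* Gödel spacetime, extended uncertainty principle, eigenvalue bounds, black hole shadow

## I. Introduction

Gödel's solution [1] showed that general relativity admits a homogeneous Universe whose matter rotates relative to local inertial frames. It has closed timelike curves and no expansion, and the microwave background leaves very little room for vorticity in expanding models [2]. It nevertheless remains the simplest setting in which to ask how global rotation affects local physics. Its geodesics and light cones are known explicitly [3,4], and its unconfined scalar waves form Landau levels [5,6]. Exact black holes with Gödel asymptotics exist in five-dimensional supergravity [7].

In four dimensions, the EUP offers a semiclassical route. Schürmann [8] related momentum uncertainty in a geodesic ball to the first Dirichlet eigenvalue and solved the constant-curvature case. Dąbrowski and Wagner [9] obtained the small-ball expansion on a general slice and applied it to Gödel spacetime. Lapse and shift were later included, again perturbatively [10,11]. Nonperturbative inequalities on general slices are available [12], but their explicit forms are scale invariant and do not contain $a$.

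Mureika [13] converted an EUP into an effective mass through the corpuscular picture of black holes [14]. Pantig [15] applied this construction to the Gödel relation of Ref. [9]. He found enlarged observables in a series in $1/a$ and inferred lower bounds $a/M\sim10^5$ from EHT data. Lobos, Övgün and Pantig [16] have since stressed that a pure mass renormalization leaves no signal at fixed physical mass.

Two things are therefore missing: a Gödel uncertainty relation that is controlled at finite $M/a$, and a bound on $a$ that does not need the unobservable bare mass. We supply both. The main result is the sharp inequality (7). To our knowledge, it is the first Gödel EUP with optimal constants at all scales. The second result is the apparent-size inequality (23). Both are proved exactly. The passage from them to a black hole uses model assumptions, which we state where they enter.

Section II formulates the uncertainty relation and the lapse function, and Sect. III proves the relation. Sections IV, V and VI treat the horizon, the shadow and the deflection angle. Section VII gives the constraints on $a$. We set $G=c=1$ and use the signature $(-,+,+,+)$.

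## II. A Gödel black hole from a sharp uncertainty relation

We write the Gödel metric as
$$g=-(dt+\mathcal A)^2+h,\tag{1}$$
$$h=ds^2+a^2\sinh^2\frac sa\,d\phi^2+dz^2,\qquad \mathcal A=\sqrt2\,a\Big(\cosh\frac sa-1\Big)d\phi .\tag{2}$$
The dust moves along $\partial_t$, and $h$ is the metric of $\mathbb H^2\times\mathbb R$ on the space of dust world lines. The radial coordinate of Refs. [9,15] is $\tilde r=2a\sinh(s/2a)$.

We first review the earlier input. For a small ball of radius $\rho$ on a slice with scalar curvature $R$, Ref. [9] gives $\sigma_p\rho\gtrsim\pi\hbar\,[1-R\rho^2/6\pi^2]^{1/2}$. For a ball centered at $\tilde r=r_0$ on the slice $t=\text{const}$, Refs. [9,15] quote
$$\sigma_p\rho\ge\pi\hbar\left[1-\frac{\rho^2}{3\pi^2a^2}\Big(1-\frac1C-\frac1{2C^2}\Big)\right]^{1/2},\qquad C=1-\frac{r_0^2}{4a^2}.\tag{3}$$

This slice is spacelike only where $C>0$. Its metric is $ds^2+f^2d\phi^2+dz^2$ with $f=\tilde r\sqrt C$, where $C$ is now evaluated at $\tilde r$. Using $d/ds=\sqrt{2-C}\,d/d\tilde r$, we find $f_s=(2C-1)\sqrt{(2-C)/C}$ and
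$$R=-\frac{2f_{ss}}f=-\frac2{a^2}\Big(1-\frac1C-\frac1{2C^2}\Big)\ge\frac1{a^2}.\tag{4}$$
The correction in Eq. (3) thus has the wrong sign.

Higher orders cannot repair this. The slice is a positively curved surface times a line, so its Ricci curvature is nonnegative. Cheng's comparison theorem [17], whose proof uses only the curvature inside the ball, then bounds the first Dirichlet eigenvalue of every relatively compact ball above by $\pi^2/\rho^2$. The prescription of Ref. [15], carried out exactly, never increases the mass.

The dependence on $r_0$ is also an effect of the slicing, because Gödel spacetime is homogeneous. What the corpuscular model needs is the energy of a confined massless quantum, and this can be defined invariantly. Let
$$B_\rho=\{s^2+z^2<\rho^2\}\tag{5}$$
be the geodesic ball of $h$, whose wall is at rest in the dust. As in Refs. [8,9,15], we use scalar wave functions that vanish on the wall. For $\Phi=e^{-i\omega t}\psi$, the equation $\Box\Phi=0$ reads
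$$-(\nabla+i\omega\mathcal A)^2\psi=\omega^2\psi,\qquad\psi|_{\partial B_\rho}=0,\tag{6}$$
where $\nabla$ refers to $h$. The energy $E=\hbar\omega$ is also the root mean square of the momentum $-i\hbar(\nabla+i\omega\mathcal A)$ measured by the dust.

Let $\omega_0(\rho)$ be the smallest positive $\omega$ for which Eq. (6) has a nonzero solution. A change $t\to t+\Lambda(s,\phi,z)$ only multiplies $\psi$ by a phase. The isometries preserving $\partial_t$ act transitively, so the center of the ball is immaterial as well.

**Theorem 1.** *For all $\rho,a>0$, the frequency $\omega_0$ exists and*
$$\omega_0^2=\frac{\pi^2}{\rho^2}+\frac{K(\rho/a)}{a^2},\qquad K_0<K<2,\qquad K_0=\frac{2\pi^2+3}{18}\approx1.2633 .\tag{7}$$
*Both constants are optimal, since*
$$2-\frac{\pi^2a^2}{\rho^2}<K<K_0+\Big(\frac29-\frac1{3\pi^2}\Big)\frac{\rho^2}{a^2}.\tag{8}$$

Every stationary state of positive energy in the ball therefore obeys
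$$E\rho>\pi\hbar\left[1+\frac{2\pi^2+3}{18\pi^2}\frac{\rho^2}{a^2}\right]^{1/2},\tag{9}$$
with no remainder term. The theorem concerns real frequencies. It stays valid for $\rho>2a\ln(1+\sqrt2)$, where the cavity contains closed timelike circles.

We now adopt the corpuscular assumptions of Refs. [13,15]. The hole consists of $N$ quanta confined to $\rho=2M$, with $N\hbar=2M^2/\pi$, so that their energy in flat space is $M$. Their total energy $M_{\rm G}=N\hbar\omega_0(2M)$ is the source of a Schwarzschild field. The lapse function is then
$$A(r)=1-\frac{2M\Gamma}r,\qquad\Gamma\equiv\frac{M_{\rm G}}M=\left[1+\frac{4M^2}{\pi^2a^2}\,K\Big(\frac{2M}a\Big)\right]^{1/2}.\tag{10}$$

## III. Derivation of the uncertainty relation

In this section we set $a=1$ and write
$$k=\pi/\rho,\qquad\epsilon=\rho^2,\qquad\beta=\sqrt2\,\omega,\qquad T=\tanh^2(s/2),\qquad y=s^2/\rho^2 .$$
Let $\lambda(\omega)$ be the lowest Dirichlet eigenvalue of the operator on the left of Eq. (6). It is continuous, $\lambda(0)>0$, and Eq. (6) has no nonzero solution while $\lambda>\omega^2$. Hence $\omega_0$ is the first positive zero of $\lambda(\omega)-\omega^2$. Step 5 shows that such a zero exists.

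**Step 1: the lowest state is axisymmetric.** For $\psi=e^{-im\phi}\chi(s,z)$, the operator becomes $-\Delta_h+w_m^2$, with
$$w_m=\frac m{\sinh s}-\beta\tanh\frac s2 .$$
For $m<0$ we have $w_m^2\ge w_0^2=\beta^2T$, so these sectors lie no lower than $m=0$.

For $m\ge0$ we use the lowest Landau level functions $F_m=\tanh^m(s/2)\cosh^{-2\beta}(s/2)$ [6]. They satisfy $F_m'=w_mF_m$ and $(-\Delta_h+w_m^2)F_m=\beta F_m$. In particular, for $\chi=F_0f$, integration by parts gives
$$\int\big(|\nabla\chi|^2+\beta^2T\chi^2\big)dV=\beta\int\chi^2dV+\int F_0^2|\nabla f|^2dV.\tag{11}$$

Let $F_0f$ be the positive ground state of the sector $m=0$, with eigenvalue $\beta+\eta$. It is smooth up to the wall and even in $z$, and
$$-f_{ss}-f_{zz}-\kappa f_s=\eta f,\qquad\kappa=\coth s-2\beta\tanh\frac s2,\qquad\kappa'<0 .$$
The derivative $f_s$ obeys the same equation with $\eta+\kappa'$ in place of $\eta$. It is $O(s)$ at the axis and nonpositive on the wall, so $j=\max(f_s,0)$ is an admissible trial function. Multiplying the equation for $f_s$ by $F_0^2j$ and integrating gives
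$$\int F_0^2|\nabla j|^2dV=\int F_0^2(\eta+\kappa')j^2dV .$$
By Eq. (11) and the minimality of $\eta$, the left side is at least $\eta\int F_0^2j^2dV$. Thus $j=0$, that is, $f_s\le0$. For $m>0$ it follows that
$$(-\Delta_h+w_m^2-\beta-\eta)(F_mf)=-\frac{2mF_mf_s}{\sinh s}\ge0 .$$

We now apply Barta's argument [18]. Write any test function supported away from the axis and the wall as $F_mf$ times a smooth function, and integrate by parts. The last inequality shows that its Rayleigh quotient is at least $\beta+\eta$. Such functions are dense in the form domain of the sector. Consequently
$$\lambda=\min_{\chi(s,z)}\frac{\int(|\nabla\chi|^2+2\omega^2T\chi^2)\,dV}{\int\chi^2\,dV}.\tag{12}$$

As a minimum of affine functions, $\lambda-\omega^2$ is concave in $\omega^2$. To prove the lower bound in Eq. (7), it therefore suffices to show $\lambda>\omega^2$ at the single value $\omega^2=k^2+K_0$.

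**Step 2: reduction to a Euclidean ball.** Put $u=(\sinh s/s)^{1/2}\chi$, and regard $(s,\phi,z)$ as Euclidean cylindrical coordinates. This preserves the $L^2$ norm and turns $B_\rho$ into a round ball, with
$$\int|\nabla\chi|^2dV=\int\big(|\nabla u|^2+Uu^2\big)d^3x,\qquad U=\frac14+\frac1{4s^2}-\frac1{4\sinh^2s}.$$
The potential satisfies
$$\frac13-\frac T{12}\le U\le\frac13 .\tag{13}$$
Indeed, let $S=\sinh^2s/s^2=\sum_{n\ge0}2^{2n+1}s^{2n}/(2n+2)!$. The two inequalities are equivalent to $S\ge1+\frac23(\cosh s-1)$ and $(1-s^2/3)S\le1$. Both hold coefficient by coefficient.

Let $u_0\propto\sin(k\xi)/\xi$, with $\xi^2=s^2+z^2$, be the normalized flat ground state. Brackets will denote averages with weight $u_0^2$. The variable $\xi/\rho$ has density $2\sin^2\pi x$ on $[0,1]$. The angular averages of $s^2/\xi^2$ and $s^4/\xi^4$ are $2/3$ and $8/15$. Hence
$$\mu_1=\langle y\rangle=\frac29-\frac1{3\pi^2}\approx0.188448,\qquad\mu_2=\langle y^2\rangle=\frac8{15}\Big(\frac15-\frac1{\pi^2}+\frac3{2\pi^4}\Big)\approx0.060841 .$$
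We define $\alpha=\pi^2\mu_1/2\approx0.929956$, so that $K_0=\alpha+1/3$.

**Step 3: lower bound for $\epsilon\le5.5$.** We use a spectral gap estimate in the spirit of Temple [19]. Axisymmetric functions that are even in $z$ contain only spherical harmonics of even degree. On them, the second eigenvalue of the flat operator $-\epsilon\Delta$ is the square of the first zero $5.763\ldots$ of the spherical Bessel function $j_2$. This exceeds $\pi^2+23$, so
$$\epsilon(-\Delta-k^2)\ge23\,\big(1-|u_0\rangle\langle u_0|\big).$$

Take $\omega^2=k^2+K_0$, and let $u$ correspond to the normalized minimizer in Eq. (12). Equation (13) and the Cauchy–Schwarz inequality give
$$\epsilon(\lambda-\omega^2)\ge\int Zu^2-23\Big(\int u_0u\Big)^2\ge\big(1-23\langle Z^{-1}\rangle\big)\int Zu^2,\tag{14}$$
where
$$Z=23-\alpha\epsilon+Y(y)>0,\qquad Y=2\pi^2(1+\gamma\epsilon)\tanh^2\frac{\sqrt{\epsilon y}}2,\qquad\gamma=\frac{K_0-1/24}{\pi^2}.$$
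It remains to show that $\langle Z^{-1}\rangle<1/23$.

The function $\operatorname{sech}^2\sqrt x=\prod_{n\ge1}\big[1+x/(\pi^2(n-\frac12)^2)\big]^{-2}$ is completely monotone. Thus $Z'\ge0$, $Z''\le0$ and $Z'''\ge0$ as functions of $y$, and
$$(Z^{-1})'''=-\frac{Z'''}{Z^2}+\frac{6Z'Z''}{Z^3}-\frac{6Z'^3}{Z^4}\le0 .$$
Let $P$ be the quadratic that matches $Z^{-1}$ at $y=0$, and matches its value and slope at $y_*=\mu_2/\mu_1$. The remainder $Z^{-1}-P$ equals $y(y-y_*)^2/6$ times a value of $(Z^{-1})'''$. Hence $Z^{-1}\le P$.

With $q=\mu_1^2/\mu_2$, the weights $1-q$ at $0$ and $q$ at $y_*$ reproduce the moments $1,\mu_1,\mu_2$. Therefore
$$\langle Z^{-1}\rangle\le\langle P\rangle=\frac{1-q}{23-\alpha\epsilon}+\frac q{23-\alpha\epsilon+Y(y_*)}.$$
The right side is below $1/23$ exactly when
$$Y(y_*)\,(23q-\alpha\epsilon)>\alpha\epsilon\,(23-\alpha\epsilon).$$
From $\tanh x\ge x/(1+x^2/3)$ we obtain $qY(y_*)\ge\alpha\epsilon(1+\gamma\epsilon)/(1+\epsilon y_*/12)^2$. It is thus enough that
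$$(1+\gamma\epsilon)\Big(1-\frac{\alpha\epsilon}{23q}\Big)-\Big(1-\frac{\alpha\epsilon}{23}\Big)\Big(1+\frac{\epsilon y_*}{12}\Big)^2>0 .\tag{15}$$

All factors are positive for $\epsilon\le5.5$, and
$$\gamma>0.1237,\qquad\frac\alpha{23q}<0.0693,\qquad\frac\alpha{23}>0.0404,\qquad\frac{y_*}{12}<0.027 .$$
Inserting these values and expanding, the left side of Eq. (15) exceeds $\epsilon(0.0408-0.0072\,\epsilon)$. This is positive for $\epsilon\le5.5$.

**Step 4: lower bound for $\epsilon\ge5.5$.** Now $k^2<1.8$. We combine three inequalities, all with the measure $dV$:
$$\int|\nabla\chi|^2\ge\int\Big(k^2+\frac13-\frac T{12}\Big)\chi^2,$$
$$\int\chi_z^2\ge\int\frac{\pi^2\chi^2}{4(\rho^2-s^2)}\ge\int\Big(\frac{k^2}4+\frac{k^4T}{\pi^2}\Big)\chi^2,$$
$$\int\big(\chi_s^2+\nu^2T\chi^2\big)\ge\nu\int\chi^2\qquad(\nu>0).$$
The first follows from Step 2. The second is the Dirichlet bound on each vertical chord, together with $s^2\ge4T$. The third follows by expanding $\int[\chi_s+\nu\tanh(s/2)\chi]^2\ge0$.

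We split $|\nabla\chi|^2=\frac7{16}|\nabla\chi|^2+\frac9{16}\chi_z^2+\frac9{16}\chi_s^2$ and apply the three inequalities in turn, collecting all terms in $T$ into the last one. At $\omega^2=k^2+K_0$ this gives
$$\lambda\ge\frac{37k^2}{64}+\frac7{48}+\frac34\sqrt Q,\qquad Q=2k^2+2K_0-\frac7{192}+\frac{9k^4}{16\pi^2}.\tag{16}$$
Hence $\lambda>\omega^2$ whenever $\sqrt Q>\frac9{16}k^2+\frac43K_0-\frac7{36}$. We have $\frac43K_0-\frac7{36}<1.49$ and
$$Q-\Big(\frac9{16}k^2+1.49\Big)^2>0.27+0.32k^2-0.26k^4 .$$
The right side is concave in $k^2$ and positive at both $k^2=0$ and $k^2=1.8$. This completes the lower bound.

**Step 5: upper bound.** Take $\omega^2=k^2+2$, so that $\beta^2=2k^2+4$. We show that $\lambda<\omega^2$. This proves both the existence of $\omega_0$ and $K<2$.

The upper bound in Eq. (13) is equivalent to $\tanh^2x\le x^2/(1+2x^2/3)$. The trial function $u_0$ and Jensen's inequality therefore give, for any $\omega$,
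$$\lambda\le k^2+\frac13+\frac{\omega^2\mu_1\epsilon/2}{1+\mu_1\epsilon/6}.\tag{17}$$
If $\beta\ge2.8$, then $k^2\ge1.92$ and $\mu_1\epsilon<0.97$. The last term equals $(\alpha+\mu_1\epsilon)/(1+\mu_1\epsilon/6)$, which is below $1.64<5/3$, as required.

If $2<\beta\le2.8$, we insert $f=1-\xi^2/\rho^2$ into Eq. (11) and integrate over $z$. Let $L=\sqrt{\max(1-y,0)}$, and let a bar denote the average with weight $F_0^2\sinh s\,ds$ on $(0,\infty)$. Then
$$\epsilon(\lambda-\beta)\le\frac52\,\frac{\overline{L(1+2y)}}{\overline{L^5}}\le\frac52\,\frac{1+3\bar y/2}{(1-\bar y)^{5/2}}.\tag{18}$$
The second inequality uses $L(1+2y)\le1+3y/2$ and the convexity of $L^5$ in $y$. It needs $\bar y<1$, which we verify next.

Under this weight, $\tau=2\ln\cosh(s/2)$ is exponentially distributed with rate $n=2\beta-1$. Since $\tau'=\tanh(s/2)\ge s/\sqrt{4+s^2}$, we have $s^2\le4\tau+\tau^2$. Thus $\overline{s^2}\le4/n+2/n^2\le4/(n-\frac12)$, and
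$$\bar y\le\frac{\beta^2-4}{\pi^2(\beta-3/4)},$$
which increases with $\beta$. We need the right side of Eq. (18) to lie below $\epsilon(\omega^2-\beta)=\pi^2\beta/(\beta+2)$. Two intervals suffice:

| Range | $\bar y$ | Right side of Eq. (18) | $\pi^2\beta/(\beta+2)$ |
|---|---|---|---|
| $2<\beta\le2.6$ | $<0.152$ | $<4.64$ | $>4.93$ |
| $2.6\le\beta\le2.8$ | $<0.190$ | $<5.45$ | $>5.57$ |

**Step 6: optimality.** At $\omega=\omega_0$ we have $\lambda=\omega_0^2$. Equation (11) gives $\omega_0^2>\sqrt2\,\omega_0$, so $K>2-k^2$. Equation (17) and $\omega_0^2<k^2+2$ give $K<K_0+\mu_1\epsilon$. These are the inequalities (8), and Theorem 1 is proved. ∎

## IV. Horizon analysis

The lapse (10) vanishes at $r_{\rm h}=2M\Gamma$. For every $M/a$, Theorem 1 gives
$$\left[1+\frac{2(2\pi^2+3)}{9\pi^2}\frac{M^2}{a^2}\right]^{1/2}<\Gamma<\left[1+\frac8{\pi^2}\frac{M^2}{a^2}\right]^{1/2},\tag{19}$$
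and neither coefficient can be improved. Rotation thus always enlarges the horizon at fixed $N$. For weak rotation, Eqs. (7) and (8) yield
$$r_{\rm h}=2M+\frac{2(2\pi^2+3)}{9\pi^2}\frac{M^3}{a^2}+O\Big(\frac{M^5}{a^4}\Big).\tag{20}$$

This correction is $(2\pi^2+3)/3\approx7.58$ times the one reported in Ref. [15]. In $K_0=\frac13+\alpha$, the first term comes from the negative curvature of $h$. The second and larger term comes from the gravitomagnetic potential $\mathcal A$.

In the formal limit $M\gg a$, each quantum approaches the lowest Landau energy $\sqrt2\hbar/a$, and $r_{\rm h}\sim4\sqrt2M^2/(\pi a)$. The bounds on $\Gamma$ remain exact there, although a Schwarzschild exterior is physically motivated only for $M\ll a$.

## V. Photon sphere and shadow analysis

The condition $rA'=2A$ and the relation $b_{\rm crit}=r_{\rm ph}/\sqrt{A(r_{\rm ph})}$ [20] give
$$r_{\rm ph}=3M\Gamma,\qquad b_{\rm crit}=3\sqrt3\,M\Gamma .\tag{21}$$
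Both inherit the bounds (19). An observer at $M\ll r\ll a$ sees a shadow of radius $b_{\rm crit}$.

For a more distant observer, one must also follow the light through the Gödel background. Its refocusing of light is well known [3,4]. We show that the refocusing prevents images from becoming arbitrarily small. Let $(\theta,\varphi)$ be polar angles on the sky of a comoving observer, with $\theta$ measured from the direction of the vorticity.

**Theorem 2.** *Suppose that the past-directed ray in the direction $(\theta,\varphi_0)$ reaches the center of a comoving ball of $h$-radius $b$. Then, whatever the distance of the ball, it is entered by every ray $(\theta,\varphi)$ with $\sin\theta\,|\varphi-\varphi_0|<b/(\sqrt2a)$.*

*Proof.* By homogeneity, we place the observer at $s=z=0$. Each ray then has $p_\phi=0$, and we normalize $|p_t|=1$. Its projection $X(l,\varphi)$ to $\mathbb H^2\times\mathbb R$ has unit speed in the affine parameter $l$. With $T=\tanh^2(s/2a)$, the null condition reads
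$$\dot s^2+2T+\cos^2\theta=1 .$$
Hence $2T\le\sin^2\theta$ along the whole ray.

Changing $\varphi$ rotates the ray about the axis, so $\partial_\varphi X=\partial_\phi$. Also, $p_\phi=0$ means $h(\partial_\phi,\dot X)=-p_t\mathcal A_\phi$. The part of $\partial_\varphi X$ orthogonal to the ray therefore has squared length
$$h_{\phi\phi}-\mathcal A_\phi^2=\frac{4a^2T(1-2T)}{(1-T)^2}\le4a^2T\le2a^2\sin^2\theta .\tag{22}$$

Start at the center of the ball and follow the curve $X(l(\varphi),\varphi)$ defined by $dl/d\varphi=p_t\mathcal A_\phi$. The right side is a smooth bounded function of $l$ that vanishes at $l=0$. The solution thus exists for all $\varphi$ and keeps $l>0$. The curve crosses the rays orthogonally, so by Eq. (22) it reaches the ray $\varphi$ within the length $\sqrt2a\sin\theta\,|\varphi-\varphi_0|<b$. ∎

The left side of Eq. (22) agrees with the azimuthal component of the light-cone metric found in Ref. [4]. What we add is its uniform bound and the consequence for finite images.

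The arc in Theorem 2 is connected, so it lies in a single image. Suppose that this image has angular diameter at most $\vartheta$, with $\sin(\vartheta/2)<\sin\theta$. The directions $(\theta,\varphi_0\pm\delta)$ are separated by the angle $2\arcsin(\sin\theta\sin\delta)$. It follows that
$$\frac b{\sqrt2\,a}\le\sin\theta\,\arcsin\frac{\sin(\vartheta/2)}{\sin\theta}.\tag{23}$$
The right side is below $1.001\,\vartheta/2$ whenever $\sin\theta\ge10\vartheta$.

To apply this to a shadow, we assume $M_{\rm G}\ll a$ and a distant observer. We model the hole as an absorbing ball of radius $b_{\rm crit}$ in the Gödel background, neglecting its field far from the capture region. Then
$$\frac aM>\frac a{M_{\rm G}}>\frac{3\sqrt6}{1.001\,\vartheta}\qquad(\sin\theta\ge10\vartheta).\tag{24}$$
Neither the distance nor an independent measurement of the mass enters this bound.

## VI. Deflection angle in the weak field regime

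Consider a particle of speed $v$ and impact parameter $b$, with source and observer at radii $r_{\rm S},r_{\rm O}\ll a$. The finite-distance Schwarzschild formula [15,21], applied to Eq. (10), gives
$$\hat\Theta=\frac{(1+v^2)M\Gamma}{v^2b}\left(\sqrt{1-\frac{b^2}{r_{\rm O}^2}}+\sqrt{1-\frac{b^2}{r_{\rm S}^2}}\right)+O\Big(\frac{M_{\rm G}^2}{b^2}\Big).\tag{25}$$
The leading term is again enlarged by the factor bounded in Eq. (19). For light with $r_{\rm S},r_{\rm O}\gg b$, it becomes
$$\hat\Theta\simeq\frac{4M}b\left[1+\frac{2\pi^2+3}{9\pi^2}\frac{M^2}{a^2}+O\Big(\frac{M^4}{a^4}\Big)\right].\tag{26}$$

## VII. Constraints from the EHT and the solar system

Reference [15] obtained the lower bounds $a/M=1.3\times10^5$ for Sgr A\*, $1.6\times10^5$ for M87\*, and $5.1\times10^4$ for the Sun. They come from the term $r_0^2/a^4$ in the expansion of Eq. (3), with $r_0$ set to the distance of the observer. In all three cases $r_0/a>10^3$, whereas both the slice and the series require $r_0<2a$.

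There is a second difficulty. A metric of the form (10) is exactly Schwarzschild with mass $M_{\rm G}$, which is also the mass that orbits measure [16]. Neither the fractional shadow deviation nor the post-Newtonian parameters can then detect $\Gamma$. Equation (24) avoids both difficulties, because it rests on the propagation of light and involves no expansion in the distance.

The EHT measured ring diameters of $42\pm3\,\mu$as for M87\* [22] and $51.8\pm2.3\,\mu$as for Sgr A\* [23]. We identify these rings with the outlines of the shadows and adopt the generous ceiling $\vartheta=80\,\mu\text{as}\approx3.88\times10^{-10}$ rad. It exceeds both diameters even after adding three standard deviations and multiplying by $4/3$ for noncircularity. Equation (24) gives
$$\frac aM>1.8\times10^{10}.\tag{27}$$

This is more than $10^5$ times either earlier value. It holds for each source unless its line of sight lies within $4\times10^{-9}$ rad of the rotation axis. Since the two lines of sight differ, it holds for at least one source for every orientation of the axis. By Eq. (19), the EUP mass correction of such a source satisfies $0<\Gamma-1<1.3\times10^{-21}$.

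Theorem 2 also applies to the solar disk. The ecliptic meets $\theta=\pi/2$ for any axis, and there Eq. (23) reads $a\ge\sqrt2R_\odot/\vartheta$. With $\vartheta<0.55^\circ$ and $R_\odot/M_\odot=4.7\times10^5$, we find
$$a/M_\odot>6\times10^7,\tag{28}$$
three orders of magnitude above the earlier solar bound. Velocities of order $10^{-3}$ relative to the dust do not affect either bound at the quoted precision.

These limits concern the Gödel model and use only the apparent sizes of these objects. They are much weaker than the limits on vorticity obtained from the microwave background in expanding models [2].

## VIII. Conclusion

We have proved a two-sided uncertainty relation for Gödel spacetime that holds for every confinement radius, does not depend on a slicing, and has optimal constants. Within the corpuscular model, it implies that rotation enlarges the horizon, photon sphere, shadow and weak deflection angle for every $M/a$. This recovers the qualitative conclusion of Ref. [15], which the slice-based relation does not support once its sign is corrected. We have also shown that Gödel optics imposes a minimum apparent size on distant bodies. This raises the shadow bound from $a/M\sim10^5$ to $a/M>1.8\times10^{10}$.

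The lapse (10) remains a semiclassical ansatz, and we have not constructed a solution of Einstein's equations that joins it to Gödel dust. The confined quanta are scalars, as in the earlier work, whereas the helicity of a graviton would couple directly to the vorticity. Constructing the joined spacetime and extending Theorem 1 to nonzero helicity are the natural next problems.
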